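# A short proof that subcubic planar multigraphs have strong chromatic index at most 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Li, Ruksasakchai, Santana, Wang and Yu proved that every loopless planar multigraph of maximum degree at most 3 has a strong edge-colouring with nine colours. We give a much shorter proof. Beyond elementary facts about plane graphs, it uses only Hall's theorem.

## 1. Introduction

All multigraphs are finite and loopless, and *subcubic* means of maximum degree at most 3. Two distinct edges *see* each other if they share an end, or if some edge joins an end of one to an end of the other. An edge-colouring is *strong* if edges that see each other get different colours.

Andersen [1], and independently Horák, Qing and Trotter [7], proved that ten colours suffice for subcubic graphs. Faudree, Gyárfás, Schelp and Tuza [4] conjectured that nine suffice in the planar case. This was proved by Hocquard, Montassier, Raspaud and Valicov [6] when there is no induced 4- or 5-cycle, by Hudák, Lužar, Soták and Škrekovski [8] for girth at least 6, and in full by Kostochka, Li, Ruksasakchai, Santana, Wang and Yu [9].

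**Theorem 1** ([9]). *Every subcubic planar multigraph has a strong edge-colouring with at most nine colours.*

The bound is sharp, since any two of the nine edges of the triangular prism see each other. Dai, Wang, Yang and Yu [2] proved a list version with ten colours, but I know of no proof of Theorem 1 other than the original. That proof has fifteen lemmas and takes up most of an 18-page paper.

**What is new.** We prove Theorem 1 in full with seven lemmas, assuming no result of [9]. There are two main simplifications.

* In [9], six lemmas deal with vertices of degree 2. Here there is one (Lemma 5). Taking a counterexample with as many edges as possible removes the need for distance lemmas, and one count handles faces of lengths 6 and 7 together.
* In [9], a pentagon next to a pentagon and a pentagon next to a hexagon are treated by different reductions, with 22 terminal cases nested up to four deep. Here, once three pentagons at a vertex are excluded (Lemma 6), one reduction treats both (Lemma 8). It always leaves the same seven edges, which are coloured using Hall's theorem (Lemma 7).

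**What is borrowed.** The overall plan comes from [9]. So do the treatment of small cuts, triangles and separating cycles, the auxiliary edges used in the reductions, and the device of moving a colour to an adjacent edge. Lemma 2 is a standard argument going back to Erdős, Rubin and Taylor [3]. The final count is essentially Wernicke's [10], as in [9].

## 2. Set-up

Suppose Theorem 1 is false. Let $G$ be a counterexample with the fewest vertices and, subject to that, the **most** edges. Fix a plane embedding of $G$. Clearly $G$ is connected and has at least ten edges. A *$k$-vertex* is a vertex of degree $k$.

From now on a *colouring* is a partial strong edge-colouring with nine colours. The *list* $L(e)$ of an uncoloured edge $e$ is the set of colours on no edge that $e$ sees. A colour *appears at* a vertex if it is on an incident edge. For every nonempty $X\subseteq V(G)$, minimality gives a colouring of all edges of $G-X$, and this is also a colouring in $G$.

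By Hall's theorem [5], a set of uncoloured edges can be given distinct colours from their lists provided that, for every $k$, any $k$ of the lists together contain at least $k$ colours.

**Lemma 2.** *Let $e,e',f_1,\dots,f_k$ be uncoloured edges with nonempty lists. Suppose that $e$ does not see $e'$, that $|L(e)|+|L(e')|\ge k+2$, and that $|L(f_i)|\ge i+1$ for all $i$. Then all these edges can be coloured.*

*Proof.* If $L(e)$ and $L(e')$ share a colour, give it to both edges and colour $f_1,\dots,f_k$ in order. Otherwise Hall's condition holds. ∎

### Counting colours

Let $X$ be the vertex set of a union of cycles. Each $x\in X$ has at most one edge leaving $X$. If there is one, we call it the *leg* $p_x=xy_x$, and we let $S_x$ be the set of colours currently on the other edges at $y_x$. Otherwise put $S_x=\emptyset$. Thus $|S_x|\le2$. For a vertex named $x_i$ we write $p_i,y_i,S_i$.

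An edge is *near* $e$ if it is incident with an end of $e$ that lies in $X$, or with a neighbour in $X$ of such an end. List sizes are computed from two facts:

* If $e=xx'$ has both ends in $X$, then $L(e)$ consists of the colours that are neither in $S_x\cup S_{x'}$ nor on an edge near $e$.
* A leg sees at most six edges that are not near it. So if its near edges carry $j$ colours, its list has size at least $3-j$.

Both facts hold even if some of the vertices $y_x$ coincide or are adjacent.

### Joining

Let $xzx'$ be a path inside $X$ such that the legs $p_x,p_{x'}$ do not see each other. To *join* $x$ and $x'$ is to add the edge $y_xy_{x'}$ to $G-X$.

We join at most two pairs, and their paths $xzx'$ are disjoint. A subdivision of the resulting multigraph is then contained in $G$, so that multigraph is subcubic and planar. Colour it by minimality and discard the added edges. We obtain a colouring of $G-X$ in which, for each joined pair,

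> **(J)** $S_x\cap S_{x'}=\emptyset$, and the colour of the added edge can be given to both $p_x$ and $p_{x'}$.

## 3. Short cycles and 2-vertices

**Lemma 3.** *If $V(G)$ is partitioned into two nonempty parts with at most two edges between them, then one part is a single 2-vertex.*

*Proof.* There is no 1-vertex, since its edge would see at most six edges and could be coloured last. Take a partition violating the lemma with as few cut edges as possible. Each part has at least two vertices. By the choice of the partition, each part is connected and the cut edges $a_ib_i$ are disjoint.

Contract each part in turn to a single vertex. Colour the two smaller multigraphs so that $a_ib_i$ has colour $i$ in both. Let $A_i$ and $B_i$ be the sets of colours on the other edges at $a_i$ and $b_i$, respectively. These sets avoid the colours of the cut edges.

Now permute the remaining colours on one side. If $|\bigcup A_i|+|\bigcup B_i|\le7$, make these two unions disjoint. Otherwise both have size 4, and we arrange that $B_1=A_2$ and $B_2=A_1$. In either case $A_i\cap B_i=\emptyset$ for each $i$, so the two colourings combine to colour $G$. ∎

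Hence $G$ is simple and bridgeless. Being subcubic, it is 2-connected, so every face is bounded by a cycle.

**Lemma 4.** *$G$ has girth at least 5, and every 5-cycle bounds a face.*

*Proof.* No 2-vertex lies on a cycle of length at most 4, since its two edges would each see at most eight edges and could be coloured last.

Suppose $X$ is a triangle, and colour $G-X$. The legs have lists of size at least 3, and the triangle edges have lists of size at least 5. A colour missing from the lists of all three triangle edges lies in at least two of the three sets $S_x$. There are at most three such colours, so Hall's condition holds for the six uncoloured edges. Thus $G$ has no triangle.

Suppose a cycle $C$ of length 4 or 5 does not bound a face. As $C$ has no chord, there are vertices on both sides of it. On one side they are joined to $C$ by at most two edges, so by Lemma 3 that side contains just a 2-vertex. This vertex lies on a cycle of length at most 4, a contradiction. So every such $C$ bounds a face, and therefore:

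> **(∗)** If two edges of a face $F$ meet at a 3-vertex, then no cycle of length at most 5 other than the boundary of $F$ contains both.

Finally, suppose $x_1x_2x_3x_4$ is a 4-cycle, with vertex set $X$. The $y_i$ are distinct, and by (∗) we may join $x_1$ and $x_3$. Give $p_1,p_3$ the same colour, and colour $p_2,p_4$. Each cycle edge now has a list of size at least 2. Since $S_1\cap S_3=\emptyset$, the lists of the two cycle edges at $x_2$ together contain at least $9-3-2=4$ colours. The same holds at $x_4$. Any three cycle edges include one of these two pairs, so Hall's condition holds. ∎

**Lemma 5.** *Each face has at most one 2-vertex, and a face with a 2-vertex has length at least 8.*

*Proof.* Adding an edge between two 2-vertices of a face would give a counterexample with more edges. This proves the first statement.

Suppose $vx_1\dots x_n$ bounds a face, where $v$ is a 2-vertex and $4\le n\le6$. Let $X$ be its vertex set, and put $e_i=x_ix_{i+1}$. By Lemma 4 and (∗), every $x_i$ has a leg, the $y_i$ are distinct, and $p_2$ does not see $p_4$.

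If $n=4$, join $x_2$ and $x_4$, and give $p_2,p_4$ the same colour. Then colour
$$p_1,\ p_3,\ e_1,\ e_2,\ e_3,\ vx_4,\ vx_1$$
in this order. Each sees at most eight colours at its turn. Consequently no 5-cycle contains a 2-vertex.

Now let $n\in\{5,6\}$. By what we just proved, $y_1y_n\notin E(G)$. If $n=6$, planarity prevents $y_1y_5$ and $y_2y_6$ from both being edges. So, reversing the labels if necessary, we have $y_1y_5\notin E(G)$ for both values of $n$.

Join $x_2,x_4$ and join $x_1,x_n$. Give $p_2,p_4$ a common colour $\alpha$, and colour $p_3$. For the rest of the proof, $L$ denotes the lists at this moment. They have size at least 2 for $p_1,p_5$ and at least 3 for $e_1,\dots,e_4$. Since $S_2\cap S_4=\emptyset$, we also have $|L(e_2)\cup L(e_3)|\ge5$.

We shall give $e_2,e_3$ distinct colours $\beta,\gamma$, respectively, and then colour the following pairs in order. When a pair is reached, each of its edges has an available colour. So we fail only if both have the same single available colour.

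1. **$p_1,e_1$.** The edge $p_1$ has lost at most $\beta$, and $e_1$ at most $\beta,\gamma$. Failure requires $|L(p_1)|=2$, $\beta\in L(p_1)$ and $L(e_1)\setminus L(p_1)=\{\gamma\}$. This excludes at most two choices of $(\beta,\gamma)$.

2. **$p_5,e_4$.** These see neither $p_1$ nor $e_1$. In the same way, at most two choices of $(\beta,\gamma)$ are excluded.

3. **$p_6,e_5$, if $n=6$.** Here $|L(p_6)|\ge3$ and $|L(e_5)|\ge4$. The edge $p_6$ has lost at most the colours of $p_5,e_4$, and $e_5$ at most these and $\gamma$. Failure requires $|L(e_5)|=4$ and $L(e_5)\setminus L(p_6)=\{\gamma\}$. This excludes at most one value of $\gamma$, and none if $\alpha\in S_6$, since then $|L(e_5)|\ge5$.

4. **$vx_1,vx_n$.** Both see $p_1,e_1,p_n,e_{n-1}$. In addition, $vx_1$ sees the colours $S_1\cup\{\alpha,\beta\}$, while $vx_n$ sees $S_n$ and the colours of $p_{n-1},e_{n-2}$. Failure requires these two additional sets to be the same set of four colours. Since $S_1\cap S_n=\emptyset$, this forces $S_n=\{\alpha,\beta\}$. For $n=5$ that is impossible: $p_4$ has colour $\alpha$, so the second set would have at most three colours. For $n=6$ it excludes at most one value of $\beta$, and none if $\alpha\notin S_6$.

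Steps 3 and 4 together thus remove at most one colour from one of $L(e_2),L(e_3)$. Of the remaining sets $A$ and $B$, one has size at least 2 and the other at least 3, and $|A\cup B|\ge4$. The number of pairs $(\beta,\gamma)\in A\times B$ with $\beta\ne\gamma$ is
$$|A||B|-|A\cap B|=(|A|-1)(|B|-1)+|A\cup B|-1\ge5 .$$
Steps 1 and 2 exclude at most four of them, so $G$ can be coloured. ∎

## 4. Pentagons

*Pentagons* and *hexagons* are faces of length 5 and 6. By Lemma 5 they contain only 3-vertices. If two of them meet, they share exactly one edge and no further vertex. Indeed, a common vertex lies on a common edge, and two common edges would form a cut contradicting Lemma 3.

In this section $X=V(H)$, where $H$ is the union of the boundaries of either three pentagons at a vertex, or a pentagon and an adjacent pentagon or hexagon. In each case $H$ has diameter at most 4, and every path of length 3 in $H$ has two consecutive edges on one of these faces. Lemma 4 and (∗) therefore give:

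> **(†)** $H$ is an induced subgraph, and $y_x\ne y_{x'}$ whenever $x\neq x'$ have legs and are at distance at most 3 in $H$.

**Lemma 6.** *No vertex lies on three pentagons.*

*Proof.* Suppose the pentagons are $vu_ia_ib_iu_{i+1}$, with indices modulo 3. Put $e_i=a_ib_i$ and $g_i=b_iu_{i+1}$, and colour $G-X$. Give the three edges $u_ia_i$ one colour $\alpha\notin S_{a_1}\cup S_{a_2}\cup S_{a_3}$.

Colour the legs at $a_1,a_2,b_1,b_2,b_3,a_3$ in this order. In each pentagon the first leg has at least two choices and the second at least one. So we can ensure that $p_{a_1},p_{a_2}$ get different colours, and that $p_{b_1},p_{b_3}$ get different colours.

The edges $g_1,g_2,g_3$ do not see one another. Each has at least three available colours among the eight other than $\alpha$, so we can give two of them the same colour. Then colour $e_1,e_2,e_3$ and the third $g_i$. Each sees at most eight colours at its turn.

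Only the three edges $vu_i$ remain. Each sees the at most three colours on the edges $u_ja_j$ and $g_j$, and the colours on
$$W_i=\{p_{b_{i-1}},\ e_{i-1},\ p_{a_i},\ e_i\}.$$
So their lists have size at least 2, and we are done unless all three lists are the same 2-set. In that case $W_1,W_2,W_3$ carry the same four colours. One of these four is on none of $e_1,e_2,e_3$, so it is on a leg in each $W_i$. If it is on $p_{a_i}$, it is not on $p_{b_i}$, and hence it is on $p_{a_{i+1}}$. It is therefore on all three $p_{a_i}$ or on all three $p_{b_i}$, contrary to our choice. ∎

The last configuration is shown below. The letters $m,r,r',s,s',t,t'$ name edges, and every vertex except $u,u'$ has a leg. If the lower face is a pentagon, then $d=d'$ and there is no edge $dd'$.

```
           c
       r /   \ r'
        a     a'
      s |     | s'
        u--m--u'
      t |     | t'
        b     b'
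        |     |
        d-----d'
```

The seven named edges will be coloured last. Call $\{t,r'\}$ and $\{t',r\}$ the *opposite pairs*. By (†), the two edges of an opposite pair do not see each other.

**Lemma 7.** *Suppose the seven named edges are uncoloured, with lists of size at least 2 for $r,r'$, at least 3 for $t,t'$, at least 4 for $s,s'$, and at least 5 for $m$. They can be coloured in each of the following cases, and in their mirror images.*

**(a)** *Some colour of $L(s)$ is in no other list except possibly $L(t)$, and $|L(s')\cup L(m)|\ge6$.*

**(b)** *Some colour of $L(t)$ is in no other list, and $|L(r)|\ge3$.*

**(c)** *$|L(m)|\ge6$, and both of the following hold:*

* *(c1) $L(t)\cap L(t')=\emptyset$, or $|L(r)|,|L(r')|\ge3$;*
* *(c2) $L(t)\cap L(r')\ne\emptyset$, or $|L(m)\cup L(t)\cup L(r')|\ge7$.*

*Proof.* (a) Give $s$ that colour. Only $L(t)$ can shrink, and it keeps at least two colours. If an opposite pair now has a common available colour, use it on both edges and then colour the other pair. This uses at most three colours, so we can finish with $s'$ and then $m$.

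Otherwise Hall's condition holds for the six remaining edges. Any three of them include $s'$, $m$ or an opposite pair, giving four colours. Any five include $m$ or $\{t',r\}$, giving five. All six give six colours by hypothesis.

(b) Give $t$ that colour, and apply Lemma 2 to the pair $t',r$ and the edges $r',s,s',m$.

(c) If an opposite pair has a common available colour, use it on both edges. By (c1), the other pair still has nonempty lists whose sizes sum to at least 4. Colour that pair and $s,s'$ by Lemma 2, and colour $m$ last.

Otherwise Hall's condition holds. Sets of at most three edges are immediate. Any four edges include $s$, $s'$, $m$ or an opposite pair. Any five include $m$ or an opposite pair. Any six include $m$ or all of $r,r',t,t'$, and the latter give six colours by (c1). All seven give seven colours by (c2). ∎

**Lemma 8.** *No pentagon shares an edge with a pentagon or a hexagon.*

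*Proof.* Suppose a pentagon shares an edge with a face $F$ of length at most 6. Choose the two faces with $F$ as short as possible, and label them as in the figure, with $F$ the lower face.

**Step 1: the reduction.** The third face at $u$ is not a pentagon. This follows from Lemma 6 if $F$ is a pentagon, and from the choice of $F$ otherwise. So by Lemma 4, $p_a$ does not see $p_b$. Likewise $p_{a'}$ does not see $p_{b'}$.

Join $a,b$ and join $a',b'$. Give $p_a,p_b$ the colour $\alpha$ of the first added edge, and $p_{a'},p_{b'}$ the colour $\alpha'$ of the second. This is valid: if a leg of one pair sees a leg of the other, then the added edges see each other, so $\alpha\ne\alpha'$. By (J),
$$\alpha'\notin S_a\cap S_b,\qquad \alpha\notin S_{a'}\cap S_{b'}. \tag{1}$$
By mirror symmetry we may assume that
$$\alpha\in S_{a'}\ \Longrightarrow\ \alpha'\in S_a. \tag{2}$$

We shall keep $\alpha$ at $b$ and $\alpha'$ at $b'$. Then (1) and (2) stay true as more edges are coloured. Indeed, by (†), $S_b$ and $S_{b'}$ do not change. The only other leg that can end at $y_a$ is $p_{d'}$, which cannot get $\alpha'$, and symmetrically at $y_{a'}$.

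**Step 2: the face $F$.** We colour every remaining edge except $p_c$ and the seven named edges, so that one of the following holds.

* **(A)** $\alpha=\alpha'$.
* **(B)** $\alpha'$ does not appear at $b$, and if $\alpha'\in S_a$ then it does not appear at $d$ either.
* **(C)** $\alpha'$ appears at $b$, and $\alpha$ appears at neither $b'$ nor $d'$.
* **(D)** $\alpha'$ appears at $b$, $L(t)\cap L(t')=\emptyset$, and $|L(m)\cup L(t)|\ge7$.

If $F$ is a pentagon, colour $p_d,bd,db'$ in order. Each of them sees both $p_b$ and $p_{b'}$, so (A) or (B) holds.

Let $F$ be a hexagon. The edges $p_d,\ p_{d'},\ dd',\ d'b',\ bd$ have lists of size at least $2,2,3,4,4$, respectively. Only $L(p_d)$ and $L(bd)$ can contain $\alpha'$, and only $L(p_{d'})$ and $L(d'b')$ can contain $\alpha$.

*Case 1: $\alpha'\notin L(bd)$.* Hall's theorem colours the five edges unless $|L(d'b')|=4$ and this list contains the other four. In that event $\alpha'\notin S_{d'}\cup S_{b'}$, so we can uncolour $p_{b'}$ and give $\alpha'$ to $d'b'$ instead. The other four lists do not shrink, and $|L(p_{b'})|\ge2$. By (∗), $p_d$ does not see $p_{b'}$. So Lemma 2 colours $p_d,p_{b'},p_{d'},dd'$. Finally colour $bd$, which sees only three of these edges.

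Either way, (A) or (B) holds. To see this, let $\alpha\ne\alpha'$. The case assumption gives $\alpha'\in S_b\cup S_d$, so $\alpha'$ does not appear at $b$. If $\alpha'\in S_a$, then $\alpha'\in S_d$ by (1), so $\alpha'$ does not appear at $d$.

*Case 2: $\alpha'\in L(bd)$.* Then $\alpha\ne\alpha'$. Put $Z=L(bd)\setminus\{\alpha'\}$. We can greedily choose distinct colours other than $\alpha'$ for $p_d,p_{d'},dd',d'b'$ from their lists. If some such choice omits a colour of $Z$, give that colour to $bd$ and obtain (B). If some choice omits $\alpha$, give $\alpha'$ to $bd$ and obtain (C).

Otherwise $|Z|=3$, and every choice uses exactly the colours $Z\cup\{\alpha\}$. Then all five lists lie in $Z\cup\{\alpha,\alpha'\}$, since any further colour could be substituted into a choice. Let $Y$ be the set of the other four colours. Each of $S_b\cup S_d$, $S_d\cup S_{d'}$ and $S_{d'}\cup S_{b'}$ contains $Y$. It follows that $S_b$ and $S_{b'}$ partition $Y$.

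Take any choice, and give $\alpha'$ to $bd$. Write $Z=\{z_1,z_2,z_3\}$, where $p_d$ has colour $z_1$ and $dd'$ has colour $z_2$. Then $p_{d'}$ and $d'b'$ carry $\alpha$ and $z_3$ in some order. Hence
$$L(t)=S_{b'}\cup\{z_3\},\qquad L(t')=S_b\cup\{z_1\},\qquad L(m)\supseteq Y\cup\{z_1,z_2\},$$
and (D) holds.

**Step 3: the pentagon.** The only coloured edges near $p_c$ are $p_a$ and $p_{a'}$, so $p_c$ can be coloured. Its colour is neither $\alpha$ nor $\alpha'$. Whichever colour it gets, we have the following bounds and their mirror images, as Lemma 7 requires.

| Edge | Colours it sees | List size |
|---|---|---|
| $r$ | $S_a$, $S_c$, $\alpha$, $\alpha'$, the colour of $p_c$ | $\ge2$ |
| $t$ | $S_b$, $\alpha$, one more at $b$, two more at $d$ | $\ge3$ |
| $s$ | $S_a$, $\alpha$, one more at $b$, the colour of $p_c$ | $\ge4$ |
| $m$ | $\alpha$, $\alpha'$, one more at $b$, one more at $b'$ | $\ge5$ |

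Moreover, $|L(m)|\ge6$ if some colour appears at both $b$ and $b'$. This happens in (A), (C) and (D).

**(A)** Before $p_c$ is coloured, it has at least two available colours, and $|L(r)|,|L(r')|\ge4$. So (c1) will hold. If $|L(m)|\ge7$, so will (c2). Otherwise $|L(t)|+|L(r')|>|L(m)|$, so some colour lies in both $L(t)$ and $L(r')$, or lies in one of them but not in $L(m)$. Avoiding this colour on $p_c$ ensures (c2). Lemma 7(c) applies.

In the other three cases, colour $p_c$ arbitrarily. Among the seven lists, only $L(s),L(t)$ can contain $\alpha'$, and only $L(s'),L(t')$ can contain $\alpha$.

**(B)** If $\alpha'\in S_a$, then $|L(r)|\ge3$ and $\alpha'\notin L(s)$, while $\alpha'\in L(t)$ by (1). So Lemma 7(b) applies. Otherwise $\alpha'\in L(s)$, and $\alpha\notin S_{a'}$ by (2). Either $\alpha$ appears at $b'$, so that $|L(m)|\ge6$, or $\alpha\in L(s')\setminus L(m)$. So Lemma 7(a) applies.

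**(C)** If $\alpha\in S_{a'}$, the mirror image of Lemma 7(b) applies, just as in (B). Otherwise $\alpha\in L(s')$, and the mirror image of Lemma 7(a) applies.

**(D)** Lemma 7(c) applies directly.

In every case $G$ is coloured, a contradiction. ∎

## 5. Proof of Theorem 1

Let $N$ be the number of 3-vertices of $G$, and let $k(F)$ be the number of 3-vertices on a face $F$. Then $\sum_F k(F)=3N$, and by Euler's formula there are $2+N/2$ faces. Hence
$$\sum_F\bigl(k(F)-6\bigr)=-12 .$$

Give each face $F$ the charge $k(F)-6$. By Lemmas 4 and 5, every face is a pentagon (charge $-1$), is a hexagon (charge $0$), or has $k(F)\ge7$. Let each pentagon take $1/5$ across each of its edges.

By Lemma 8, pentagons and hexagons give nothing away, so they end with charge $0$. Consider a face with $k=k(F)\ge7$. The edges it shares with pentagons have 3-vertices as ends, and by Lemma 8 they are pairwise disjoint. So there are at most $k/2$ of them, and the face ends with charge at least $k-6-k/10>0$.

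The total charge is therefore nonnegative, a contradiction. ∎

## References

1. L. D. Andersen, The strong chromatic index of a cubic graph is at most 10, *Discrete Math.* 108 (1992), 231–252.
2. T. Dai, G. Wang, D. Yang and G. Yu, Strong list-chromatic index of subcubic graphs, arXiv:1809.01805.
3. P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.
4. R. J. Faudree, A. Gyárfás, R. H. Schelp and Zs. Tuza, The strong chromatic index of graphs, *Ars Combin.* 29B (1990), 205–211.
5. P. Hall, On representatives of subsets, *J. London Math. Soc.* 10 (1935), 26–30.
6. H. Hocquard, M. Montassier, A. Raspaud and P. Valicov, On strong edge-colouring of subcubic graphs, *Discrete Appl. Math.* 161 (2013), 2467–2479.
7. P. Horák, H. Qing and W. T. Trotter, Induced matchings in cubic graphs, *J. Graph Theory* 17 (1993), 151–160.
8. D. Hudák, B. Lužar, R. Soták and R. Škrekovski, Strong edge-coloring of planar graphs, *Discrete Math.* 324 (2014), 41–49.
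9. A. V. Kostochka, X. Li, W. Ruksasakchai, M. Santana, T. Wang and G. Yu, Strong chromatic index of subcubic planar multigraphs, *European J. Combin.* 51 (2016), 380–397; arXiv:1507.08959.
10. P. Wernicke, Über den kartographischen Vierfarbensatz, *Math. Ann.* 58 (1904), 413–426.
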